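\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\cv{\mathcal{V}}
\newcommand\ce{\mathcal{E}}
\newcommand\ch{\mathcal{H}}
\newcommand\cg{\mathcal{G}}
\newcommand\ck{\mathcal{K}}
\newcommand\tch{\widetilde{\mathcal{H}}}
\newcommand\tca{\widetilde{\mathcal{A}}}
\newcommand\ve{\varepsilon}
\newcommand\ind[1]{\mathbf{1}\{#1\}}

\title[Morse theory with boundary and many outputs]{The structure equation for Morse theory with boundary and many outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

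\begin{document}

\begin{abstract}
Bloom's structure equation governs the operations of Morse and Floer theory in the presence of a boundary. He solved it modulo 2 when every operation has exactly one output, up to duality. We solve it over the integers, by a closed formula, when every operation has at least one output. This condition is necessary, and it can be arranged on every higraph that does not contain the empty edge. When each vertex carries a loop, the solution is unique up to gauge equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we determine exactly when the structure equation of Morse theory with boundary can be solved, and we describe its solutions. The equation was formulated by Bloom \cite{bloom}, building on the work of Kronheimer and Mrowka \cite{km}. Sections \ref{sec:hi} and \ref{sec:bi} set up his framework over $\Z$, Section \ref{sec:structure} treats existence, and Section \ref{sec:unique} treats uniqueness. The proofs do not rely on the results of \cite{bloom}. The Appendix works out three small examples. In the rest of the introduction we describe the results, the idea behind the main formula, and earlier work.

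\subsection{Counting paths with multiplicity}

A \emph{higraph} $\ch$ is a pattern of chain complexes (its vertices) and multilinear operations (its edges). Its \emph{bigraph} $\tch$ records what happens when a boundary is present. Generators become interior ($o$), stable ($s$) or unstable ($u$), and each operation splits into interior and boundary pieces. Trees of such pieces are called paths. They span an algebra graded by \emph{weight}, with a differential $\delta$ that lists codimension-one degenerations. One seeks an element $D$ of weight 1 satisfying the \emph{structure equation}
\begin{equation}\label{eq:structure}
\delta D = D\circ D .
\end{equation}

To pose the problem one chooses, at each vertex, either the relative complex $\hat C=C^o\oplus C^u$ or the absolute complex $\check C=C^o\oplus C^s$. This choice is a \emph{vertex assignment} $\psi$. For an edge $\ve$, put
\[
n(\ve)=\#\{\text{outputs of type }\hat C\}+\#\{\text{inputs of type }\check C\}.
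\]
If $\hat C$ is used throughout, this is the number of outputs. A path is \emph{good} if its ends lie in the chosen complexes. We ask that $D$ be \emph{normalized}: it is a combination of good paths of weight 1, in which each good interior edge has coefficient 1.

Bloom's main theorem \cite[Theorem 4.11 and Corollary 4.15]{bloom} says that if $n(\ve)=1$ for all $\ve$, then the sum of all good paths of weight 1 solves \eqref{eq:structure} modulo 2. He also notes that this sum fails for edges with several outputs. We show that the failure is repaired by counting paths with suitable multiplicities $0,\pm1$. Our main result (Theorem \ref{thm:main}) is the following.

\begin{quotation}
\emph{The structure equation has a normalized solution over $\Z$ if and only if $n(\ve)\geq 1$ for every edge $\ve$.}
\end{quotation}

The solution is explicit and depends only on an ordering of the vertices. The same criterion holds over every non-zero commutative ring, so the theorem goes beyond \cite{bloom} already modulo 2. For instance, products, coproducts and the homotopies relating their composites can all be placed on $\hat C$ at once. An assignment with $n\geq1$ exists unless $\ch$ contains the edge with no inputs and no outputs (Proposition \ref{prop:cover}). An assignment with $n=1$, by contrast, can fail to exist on a higraph with three edges, none of them empty.

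Our second result (Theorem \ref{thm:unique}) assumes that each vertex carries a loop, that is, a differential. It states that any two normalized solutions differ by finitely many gauge moves. Behind it is the fact that the good paths involving the boundary form an acyclic complex, once the paths lying over loops are set aside (Corollary \ref{cor:quasi}).

The signs come from convex geometry. We identify the ways of gluing a path with faces of a polyhedral cone (Proposition \ref{prop:faces}). This proves $\delta^2=0$ over $\Z$ (Theorem \ref{thm:dga}), which lifts Bloom's other main result \cite[Theorem 4.8]{bloom}.

\subsection{The view from an interval}

Place the vertices of $\ch$ at distinct points of the real line. In the paths that we count, each boundary piece is pinned to one of these points, and each interior piece sits at $+\infty$. The multiplicity of a path is a product of step functions of these positions.

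The essential terms of \eqref{eq:structure} are paths in which one boundary piece is not pinned. Slide that piece from $-\infty$ to $+\infty$ and watch the multiplicity. It jumps when the piece passes a neighboring boundary piece, and these jumps, with the value at $+\infty$, give $\delta D$. It also jumps when the piece passes a point at which it could be pinned, and these jumps give $D\circ D$. The value at $-\infty$ vanishes when $n\geq1$. So the structure equation is a telescoping sum.

The step functions are modeled on the propagators of one-dimensional topological field theory, as used for example by Cattaneo, Mnev and Wernli \cite{cmw}. No field theory enters the proofs.

\subsection{Relation to Morse and Floer theory}

Kronheimer and Mrowka construct $\check C$ and $\hat C$ over $\Z$, and they study boundary-obstructed moduli spaces on manifolds with several ends \cite[Sections 22 and 24]{km}. Higraphs, bigraphs, weights and the three gluing moves are due to Bloom. To our knowledge, his theorem is the most general earlier solution of \eqref{eq:structure}. Lin \cite{lin} uses the one-output case modulo 2 to build higher compositions in $\mathrm{Pin}(2)$-monopole Floer homology. Qiu and Ye \cite{qy} prove the monopole surgery triangle over $\Z$. They point out that cobordism maps with several ends require care with the version of Floer homology at each end and with orientations, and they arrange their proof to avoid such maps.

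Operations with several outputs are known in neighboring settings by other methods. Examples are Zemke's graph cobordism maps in Heegaard Floer homology \cite{zemke}, and the pre-Calabi--Yau structure of Kontsevich, Takeda and Vlassopoulos on the cohomology of a manifold with boundary \cite{ktv}. In the present setting, a single chain map with several outputs in $\hat C$ can be obtained from Bloom's theorem, by sending all outputs but one to $\check C$ and then applying the map $j:\check C\to\hat C$ of \cite{km}. That recipe requires a preferred output on each edge, and such choices need not be compatible with gluing. Equation \eqref{eq:structure} demands compatibility for all edges simultaneously.

Like those of \cite{bloom}, our results are combinatorial. To apply them, one counts moduli spaces for the edges of $\tch$ and shows that $\delta$ of each edge evaluates to zero. Then $D\circ D$ evaluates to zero. We prove no new compactness, gluing or orientation theorems for moduli spaces.

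\section{Higraphs}\label{sec:hi}

It is convenient to treat sources and targets on the same footing. Fix a finite set $\cv$ of \emph{vertices}. A \emph{port} is an element of $\cv\times\{\mathrm{in},\mathrm{out}\}$, and $\bar a$ denotes the other port at the vertex of $a$. An edge with source $I$ and target $J$ is recorded as the set of ports $(I\times\{\mathrm{in}\})\cup(J\times\{\mathrm{out}\})$. A \emph{loop} is an edge of the form $\{a,\bar a\}$. In this language, the transitivity and acyclicity axioms of \cite{bloom} read as follows.

\begin{definition}
A \emph{higraph} $\ch=(\cv,\ce)$ is a collection $\ce$ of sets of ports, called \emph{edges}, such that for all $\ve,\ve'\in\ce$:
\begin{itemize}
\item[(H1)] If $a\in\ve$ and $\bar a\in\ve'$, then $\ve-\{a\}$ and $\ve'-\{\bar a\}$ are disjoint, and their union is an edge. We say that it is \emph{glued} from $\ve$ and $\ve'$.
\item[(H2)] If two different ports $a$ satisfy $a\in\ve$ and $\bar a\in\ve'$, then $\ve=\ve'$ is a loop.
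\end{itemize}
\end{definition}

Gluing a loop to an edge $\ve$ returns $\ve$.

\subsection{Paths}

\begin{definition}
A \emph{path} $\rho$ in $\ch$ is a finite non-empty tree in which each node $v$ lies over an edge $\ve_v\in\ce$. A \emph{flag} is a pair $(v,a)$ with $a\in\ve_v$. The links of the tree are called \emph{breaks}. Each break between nodes $v$ and $v'$ pairs a flag $(v,a)$ with the flag $(v',\bar a)$, and no flag is used twice. The unpaired flags are the \emph{ends} of $\rho$. A \emph{subpath} is the path carried by a subtree.
\end{definition}

By (H1), contracting a break produces another path. Contracting all breaks shows that \emph{the ends of a path have distinct ports, and these ports form an edge}. We call it the \emph{total edge} of the path.

\begin{lemma}\label{lem:twice}
If two disjoint subpaths of a path have the same total edge $\ve$, then $\ve$ is a loop.
\end{lemma}

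\begin{proof}
Contract the subpaths to nodes $v$ and $v'$. Suppose that the segment joining them leaves $v$ through the port $a$ and leaves $v'$ through the port $b$. If $v$ and $v'$ are adjacent, then $b=\bar a$, and (H2) applies with $\ve'=\ve$. Otherwise, the nodes strictly between them form a subpath. Its total edge $\ve'$ contains $\bar a$ and $\bar b$, which are distinct because they belong to different ends. Again (H2) applies.
\end{proof}

Paths have no non-trivial automorphisms. Indeed, an automorphism that fixes a node fixes its flags, hence its neighbors, hence everything. A node over a non-loop is fixed by Lemma \ref{lem:twice}, and a path made of loops is a directed chain. We therefore identify isomorphic paths.

\begin{definition}
The \emph{rank} $r(\ve)$ is the largest number of non-loop nodes in a path with total edge $\ve$.
\end{definition}

The rank is finite by Lemma \ref{lem:twice}. If $\ve$ is glued from $\ve'$ and $\ve''$, then
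\begin{equation}\label{eq:rank}
r(\ve)\geq r(\ve')+r(\ve'').
\end{equation}
A loop is glued from two copies of itself, so it has rank $0$. Every other edge has positive rank. In particular, if the total edge of a path is a loop, then all of its nodes lie over that loop.

\subsection{Vertex assignments}

\begin{definition}
A \emph{vertex assignment} $\psi$ selects one of the two ports at each vertex, called the \emph{root port}. Let $n(\ve)$ be the number of root ports in $\ve$. We say that $\psi$ \emph{covers} $\ch$ if $n(\ve)\geq1$ for all $\ve\in\ce$, and that $\psi$ \emph{balances} $\ch$ if $n(\ve)=1$ for all $\ve\in\ce$.
\end{definition}

Selecting the out-port corresponds to $\hat C$, or to $\psi=1$ in \cite{bloom}. Selecting the in-port corresponds to $\check C$, or to $\psi=2$.

\begin{proposition}\label{prop:cover}
A higraph is covered by some vertex assignment if and only if $\emptyset\notin\ce$.
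\end{proposition}

\begin{proof}
The empty edge contains no root port. Suppose that it is absent. We process the vertices one at a time, keeping the property that the set $U$ of ports declared not to be roots contains no edge. This holds for $U=\emptyset$. Let $a$ and $\bar a$ be the ports at the next vertex. If $U\cup\{a\}$ contains an edge $\ve$ and $U\cup\{\bar a\}$ contains an edge $\ve'$, then $a\in\ve$ and $\bar a\in\ve'$, and (H1) produces an edge inside $U$. So one of the two ports can be added to $U$. At the end, every edge contains a port outside $U$.
\end{proof}

This is the Davis--Putnam argument for the completeness of resolution \cite{dp}, with edges as clauses. It has no analogue for balanced assignments. The three edges with empty source and targets $\{1,2\}$, $\{2,3\}$, $\{1,3\}$ form a higraph, and a balanced assignment would two-color a triangle.

\section{Bigraphs}\label{sec:bi}

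\subsection{Paths and gluing moves}

\begin{definition}
A \emph{path in the bigraph} $\tch$ is a path in $\ch$ in which each node is declared \emph{interior} or \emph{boundary}, and each flag is given a \emph{sign} in $\{o,+,-\}$, subject to three rules.
\begin{enumerate}
\item The flags of an interior node have sign $o$ or $+$.
\item The flags of a boundary node have sign $+$ or $-$.
\item A break either pairs two flags of sign $o$, or pairs a positive flag with a negative flag. It is called an \emph{interior} or a \emph{boundary} break accordingly.
\end{enumerate}
An \emph{edge} of $\tch$ is a path with one node. For a boundary break $e$, we write $e^+$ and $e^-$ for the nodes carrying its positive and negative flags.
\end{definition}

To recover the notation of \cite{bloom}, read $+$ as an unstable input or a stable output, and read $-$ as a stable input or an unstable output. From now on, paths are paths in $\tch$.

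Let $O(\rho)$ be the set of interior breaks of $\rho$, let $B(\rho)$ be the set of boundary nodes, and let $N(\rho)$ be the set of negative ends. An interior node has \emph{weight} $1$, and a boundary node with $k$ negative flags has weight $2-k$. The weight $w(\rho)$ is the sum over the nodes. If there are $b$ boundary breaks, then there are $1+|O|+b$ nodes and $b+|N|$ negative flags. Hence, as in \cite[Corollary 3.12]{bloom},
\begin{equation}\label{eq:weight}
w(\rho)=1+|O(\rho)|+|B(\rho)|-|N(\rho)|.
\end{equation}
There are finitely many paths of each weight. Indeed, $|N|\leq2|\cv|$, so the weight bounds $|O|$ and $|B|$, and $b\leq 2|\cv||B|$.

\begin{definition}
A \emph{marker} $m$ on $\rho$ is one of the following. Each determines a glued path $\rho/m$.
\begin{itemize}
\item[Ia.] An interior break. Contract it to an interior node.
\item[Ib.] A boundary node, each of whose negative flags is paired with a flag of an interior node. Contract all of these breaks (there may be none), and declare the resulting node interior.
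\item[II.] A break between two boundary nodes. Contract it to a boundary node.
\end{itemize}
A \emph{$k$-step gluing sequence} consists of $k$ such moves performed in succession.
\end{definition}

Each move preserves the ends and lowers $|O|+|B|$ by one, so it lowers the weight by one.

\subsection{Gluing cones}

Let $x_e$ ($e\in O$) and $x_v$ ($v\in B$) be the coordinates on $\R^{O\sqcup B}$. Extend this notation by
\[
x_v=0\quad\text{for an interior node }v,\qquad x_e=x_{e^-}-x_{e^+}\quad\text{for a boundary break }e.
\]
In particular, each marker $m$ has a linear form $x_m$.

\begin{definition}
The \emph{gluing cone} $C(\rho)\subset\R^{O\sqcup B}$ is defined by $x_v\geq0$ and $x_e\geq0$ for all nodes $v$ and breaks $e$. A face is \emph{admissible} if, for each node $v$ carrying a negative end, $x_v$ does not vanish identically on it.
\end{definition}

Similar cones record the combinatorial types of logarithmic stable maps \cite{gs}.

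\begin{proposition}\label{prop:faces}
The $k$-step gluing sequences on $\rho$ are in bijection with the chains of faces
\[
C(\rho)=F_0\supset F_1\supset\dots\supset F_k
\]
in which $F_i$ has codimension $i$ and $F_k$ is admissible. The last path of the sequence, as a quotient of $\rho$, depends only on $F_k$.
\end{proposition}

\begin{proof}
Partially order $B$ by the relations $e^+<e^-$, for breaks $e$ between boundary nodes. These breaks form a forest, so they are exactly the cover relations. Thus $C(\rho)$ is the product of the orthant $\R^O_{\geq0}$ with the cone of non-negative order-preserving functions on $B$. The latter is the cone at the origin of the order polytope of $B$. It is full-dimensional, with one facet for each cover relation and one for each minimal element \cite[Section 1]{stanley}.

So the facets of $C(\rho)$ are cut out by $x_m$ for markers $m$ of types Ia and II, and by $x_v$ for minimal $v\in B$. The markers of type Ib are the minimal nodes without negative ends. The remaining minimal nodes give facets that are not admissible.

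For a marker $m$, identify the hyperplane $x_m=0$ with the ambient space of $C(\rho/m)$ in the evident way. The form of a node becomes the form of its image, the form of a surviving break is unchanged, and the form of a contracted break becomes zero. This identifies the facet with $C(\rho/m)$ and preserves admissibility of faces. Hence markers correspond to admissible facets. A face containing an admissible face is admissible, so the bijection follows by induction on $k$.

Finally, the form of a break or of a boundary node of a path never vanishes identically on the cone of that path. So a break $e$ is contracted by the sequence exactly when $x_e$ vanishes on $F_k$, and a node $v$ has interior image exactly when $x_v$ vanishes on $F_k$.
\end{proof}

The sequences belonging to a given $F_k$ are therefore the maximal chains of faces of a $(k-1)$-dimensional polytope. For $k=2$ there are exactly two. The eight $3$-step sequences in \cite[Figure 12]{bloom} are the eight maximal chains of a quadrilateral.

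\subsection{Path DGA}

We keep track of signs by determinant lines, as is usual for complexes of trees. Let $L(\rho)$ be the free abelian group with basis
\[
x_e\ \ (e\in O),\qquad x_v\ \ (v\in B),\qquad \theta_\nu\ \ (\nu\in N),
\]
and let $\det\rho$ be its top exterior power. By \eqref{eq:weight}, the exterior degree of $\det\rho$ is congruent to $w(\rho)-1$ modulo 2. For an interior edge, $\det\rho=\Z$. We write $\iota_y$ for left contraction with the dual of a basis element $y$.

For a marker $m$ we have $L(\rho/m)=L(\rho)/\Z x_m$, so there is an isomorphism
\[
x_m\wedge{}:\det(\rho/m)\to\det\rho .
\]
If a break $e$ cuts $\rho$ into $\rho_1$ and $\rho_2$, we define an isomorphism $c_e$ from the top exterior power of $L(\rho_1)\oplus L(\rho_2)$ to $\det\rho$ by
\[
c_e=\begin{cases}x_e\wedge{}&\text{if $e$ is interior},\\
\iota_{\theta_\nu}&\text{if $e$ is a boundary break with negative flag }\nu.\end{cases}
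\]

\begin{definition}
The \emph{path DGA} is $\tca=\bigoplus_\rho\det\rho$, graded by weight. For $\omega\in\det\rho'$, set
\[
\delta\omega=\sum_{(\rho,m)\,:\,\rho/m=\rho'}x_m\wedge\omega .
\]
Let $\omega_i\in\det\rho_i$ have weight $w_i$. By (H2), there is at most one way to pair an outgoing end of $\rho_1$ with an incoming end of $\rho_2$ to form a break $e$. Set
\[
\omega_1\circ\omega_2=(-1)^{w_1-1}c_e(\omega_1\wedge\omega_2)
\]
if there is one, and $\omega_1\circ\omega_2=0$ otherwise.
\end{definition}

Modulo 2, the product is concatenation and $\delta$ is the transpose of the sum of all gluing moves, so we recover the path DGA of \cite{bloom}. As there, the product need not be associative. The graded commutator is insensitive to direction:
\begin{equation}\label{eq:bracket}
[\omega_1,\omega_2]:=\omega_1\circ\omega_2-(-1)^{w_1w_2}\omega_2\circ\omega_1=(-1)^{w_1-1}\sum_e c_e(\omega_1\wedge\omega_2),
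\end{equation}
where $e$ runs over all ways of joining an end of $\rho_1$ to an end of $\rho_2$.

\begin{theorem}\label{thm:dga}
Let $X,Y\in\tca$ be homogeneous. Then:
\begin{itemize}
\item[(i)] $\delta^2=0$.
\item[(ii)] $\delta(X\circ Y)=\delta X\circ Y+(-1)^{w(X)}X\circ\delta Y$.
\item[(iii)] If $X$ has weight $1$, then $[X,[X,Y]]=[X\circ X,Y]$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i), let $\omega$ generate $\det\rho'$. The component of $\delta^2\omega$ in $\det\rho$ is a sum over $2$-step gluing sequences from $\rho$ to $\rho'$. By Proposition \ref{prop:faces}, these come in pairs, one pair for each of certain faces $F$ of codimension two. Let $x_m$ and $x_{m'}$ cut out the two facets containing $F$. On the first facet, the form of the second move is a positive multiple of $x_{m'}$, since both forms are non-negative and cut out $F$. The same holds with $m$ and $m'$ exchanged. So the two terms are positive multiples of $x_m\wedge x_{m'}\wedge\omega$ and $x_{m'}\wedge x_m\wedge\omega$. Both are generators of $\det\rho$, so they cancel.

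For (ii), a term of $\delta$ replaces a single node by a subpath, and the allowed replacements depend only on that node. Thus the terms on the two sides correspond. The signs agree because $x_m\wedge{}$ anticommutes with $c_e$, and moving $x_m$ past $X$ introduces the sign $(-1)^{w(X)-1}$.

For (iii), the terms of $X$ have even exterior degree. By \eqref{eq:bracket}, the left side is a sum of terms $c_fc_e(\omega_1\wedge\omega_2\wedge\eta)$. Here $\omega_1,\omega_2$ are terms of $X$ and $\eta$ is a term of $Y$, the break $e$ joins $\omega_2$ to $\eta$, and $f$ joins $\omega_1$ to the result. The terms in which $f$ meets $\eta$ cancel in pairs on exchanging $(\omega_1,f)$ with $(\omega_2,e)$. The others equal $-c_ec_f(\omega_1\wedge\omega_2\wedge\eta)$, and these are the terms of $[X\circ X,Y]$.
\end{proof}

\section{The structure equation}\label{sec:structure}

Fix a vertex assignment $\psi$.

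\subsection{Good paths}

\begin{definition}
A flag is \emph{good} if it has sign $o$, or is negative at a root port, or is positive at a non-root port. Otherwise it is \emph{bad}. The two flags of a break are both good or both bad, and we describe the break in the same way. A path is \emph{good} if all of its ends are good.

An element $X\in\tca$ is \emph{normalized} if it is supported on good paths of weight 1, and each good interior edge has coefficient $1$. It is a \emph{solution} if $\delta X=X\circ X$.
\end{definition}

The span of the good paths is closed under $\delta$ and $\circ$. Over a loop there are two good interior edges, which we call $\lambda^o$ and $\lambda^+$. Both have sign $o$ at the root port, and the superscript gives the sign at the other port.

\begin{remark}
If every vertex carries a loop, then a solution supported on good paths of weight 1 is normalized as soon as it has coefficient $1$ on each $\lambda^+$ and on each interior edge whose signs are all $o$. Indeed, let $\alpha$ be a good interior edge with sign $o$ at a non-root port, and let $\alpha'$ result from changing this sign to $+$. Attach $\lambda^+$ to $\alpha$ at that port. The component of \eqref{eq:structure} on the resulting path says that $\alpha$ and $\alpha'$ have the same coefficient.
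\end{remark}

\subsection{Pinned paths}

Fix an injective \emph{height function} $h:\cv\to\R$. The height of a flag is the height of the vertex of its port.

\begin{definition}
A good path is \emph{pinned} if it has no interior break, and each boundary node $v$ carries exactly one negative end $\nu(v)$. We give heights to its nodes and breaks by
\[
h(v)=\begin{cases}h(\nu(v))&\text{if $v$ is boundary},\\ +\infty&\text{if $v$ is interior},\end{cases}
\qquad
h(e)=\begin{cases}\text{the height of its flags}&\text{if $e$ is good},\\ -\infty&\text{if $e$ is bad}.\end{cases}
\]
The \emph{multiplicity} of a pinned path is $P(\rho)=\prod_e p_e\in\{0,\pm1\}$, where $e$ runs over the breaks and
\begin{equation}\label{eq:prop}
p_e=\ind{h(e^-)<h(e^+)}-\ind{h(e^-)<h(e)}.
\end{equation}
Finally, set
\begin{equation}\label{eq:D}
\omega_\rho=\bigwedge_{v\in B(\rho)}\bigl(\theta_{\nu(v)}\wedge x_v\bigr),\qquad D_h=\sum_{\rho\text{ pinned}}P(\rho)\,\omega_\rho .
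\end{equation}
\end{definition}

The factors of $\omega_\rho$ are even, so their order does not matter. Pinned paths have weight 1 by \eqref{eq:weight}. Those without boundary nodes are the good interior edges, so $D_h$ is normalized. The next lemma shows that, for balanced $\psi$, the reduction of $D_h$ modulo 2 is Bloom's element.

\begin{lemma}\label{lem:balanced}
Let $\rho$ be a good path of weight $1$ with $n(\ve_v)=1$ for every node $v$. Then $\rho$ is pinned, has at most one boundary node, has no good break, and has $P(\rho)=1$.
\end{lemma}

\begin{proof}
Each break uses exactly one root port, so exactly one end is at a root port. Hence $|N|\leq1$, and $|O|+|B|=|N|$ by \eqref{eq:weight}. If $N=\emptyset$, then $\rho$ is an interior edge. Otherwise $O=\emptyset$ and there is one boundary node $v$, whose root port is occupied by the negative end. Every break $e$ then has $e^-=v$, is bad, and has $e^+$ interior. So $p_e=1$.
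\end{proof}

\begin{theorem}\label{thm:main}
If $\psi$ covers $\ch$, then for every height function $h$ we have
\[
\delta D_h=D_h\circ D_h .
\]
If $\psi$ does not cover $\ch$, then $\tca\otimes R$ contains no normalized solution, for any non-zero commutative ring $R$.
\end{theorem}

\begin{proof}
We begin with the second claim. Suppose $n(\ve)=0$, and let $\beta$ be the boundary edge over $\ve$ whose flags are all positive. Its node $v$ is its only marker, and $\beta/v$ is a good interior edge. So if $X$ is normalized, the component of $\delta X$ on $\beta$ is $x_v\neq0$. But every path in $X\circ X$ has at least two nodes.

For the first claim, write $D=D_h$. We compare the components of the two sides on a path $\rho$. Both vanish unless $\rho$ glues to a pinned path or can be cut into two pinned paths. In either event $\rho$ is good and falls into one of two cases.

\smallskip
\emph{Case 1: $\rho$ has exactly one interior break $e$, and each boundary node has exactly one negative end.} Since pinned paths have no interior breaks, only gluing at $e$ and cutting at $e$ contribute. Let $\rho_1$ and $\rho_2$ be the two pieces. All interior nodes have the same height, so $P(\rho/e)=P(\rho_1)P(\rho_2)$. Both components equal $P(\rho_1)P(\rho_2)\,x_e\wedge\omega_{\rho_1}\wedge\omega_{\rho_2}$.

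\smallskip
\emph{Case 2: $\rho$ has no interior break, one boundary node $v$ has no negative end, and every other boundary node has exactly one.} Put
\[
\omega=\bigwedge_{v'\in B-\{v\}}\bigl(\theta_{\nu(v')}\wedge x_{v'}\bigr),\qquad\Omega=x_v\wedge\omega .
\]
All breaks, and all nodes other than $v$, have heights defined as before. Give $v$ a variable height $t\in\R$. Then \eqref{eq:prop} defines step functions $p_e(t)$, and we set
\[
F(t)=\prod_e p_e(t),\qquad Q_e(t)=\prod_{e'\neq e}p_{e'}(t).
\]
Only the breaks at $v$ give non-constant factors. For such a break, with other node $v_e$,
\begin{align}
p_e(t)&=\ind{t<h(v_e)}-\ind{t<h(e)}&&\text{if }e^-=v,\label{eq:a}\\
p_e(t)&=\ind{h(v_e)<t}-\ind{h(v_e)<h(e)}&&\text{if }e^+=v.\label{eq:b}
\end{align}
Let $\sigma_e=1$ in the first situation and $\sigma_e=-1$ in the second. Let $E_b$ be the set of breaks at $v$ for which $v_e$ is boundary. Let $E_g$ be the set of good breaks with $e^-=v$. As $t$ increases, $p_e$ jumps by $-\sigma_e$ at $h(v_e)$ if $e\in E_b$, and by $+1$ at $h(e)$ if $e\in E_g$. We call these points the \emph{critical values} of $e$. If the two critical values of one break coincide, the jumps add.

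We claim that distinct breaks $e_1,e_2$ at $v$ have no common critical value. A critical value of $e_i$ is the height of a good negative flag $f_i$. This is either the flag of $e_i$ at $v$, or the end $\nu(v_{e_i})$. Form the subpath consisting of $v$ and of those $v_{e_i}$ for which the second alternative holds. The flags $f_1$ and $f_2$ are distinct ends of this subpath, so they have distinct ports. Both are root ports, so they lie at distinct vertices and have distinct heights. This proves the claim.

Thus $Q_e$ is constant near each critical value of $e$, and adding up the jumps of $F$ gives
\begin{equation}\label{eq:jumps}
F(+\infty)-F(-\infty)=\sum_{e\in E_g}Q_e(h(e))-\sum_{e\in E_b}\sigma_e\,Q_e(h(v_e)).
\end{equation}
We now match these terms with those of the structure equation.

\emph{Cuts.} Cutting at $e$ gives two pinned paths exactly when the new ends are good and the negative one lies on $v$, that is, when $e\in E_g$. The node $v$ then has height $h(e)$, so the product of the two multiplicities is $Q_e(h(e))$. If $\nu$ is the new negative end, then $\iota_{\theta_\nu}(\theta_\nu\wedge x_v\wedge\omega)=\Omega$. So the component of $D\circ D$ is $\sum_{e\in E_g}Q_e(h(e))\,\Omega$.

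\emph{Move II.} The path $\rho/e$ is pinned exactly when $e\in E_b$. The merged node has height $h(v_e)$, so $P(\rho/e)=Q_e(h(v_e))$. Since $x_e=\sigma_e(x_v-x_{v_e})$ and $x_{v_e}\wedge\omega=0$, this move contributes $\sigma_eQ_e(h(v_e))\,\Omega$ to $\delta D$.

\emph{Move Ib.} Only the node $v$ can be a marker. If it is, then each factor \eqref{eq:a} equals $1$ for large $t$, and each factor \eqref{eq:b} takes its value for the pinned path $\rho/v$. So $P(\rho/v)=F(+\infty)$. If it is not, then some break has $e^-=v$ and $v_e$ boundary, so $F(+\infty)=0$ by \eqref{eq:a}. In both situations the contribution to $\delta D$ is $F(+\infty)\,\Omega$.

By \eqref{eq:jumps}, the component of $\delta D-D\circ D$ on $\rho$ is therefore
\begin{equation}\label{eq:error}
F(-\infty)\,\Omega .
\end{equation}
We have not yet used the hypothesis on $\psi$. It provides a flag of $v$ at a root port. If this flag is negative, then it is not an end, by the choice of $v$. So it belongs to a good break with $e^-=v$, and \eqref{eq:a} gives $p_e(-\infty)=1-1=0$. If the flag is positive, then it is bad, so again it is not an end. It belongs to a bad break with $e^+=v$, and \eqref{eq:b} gives $p_e(-\infty)=0-0=0$. Hence $F(-\infty)=0$.
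\end{proof}

Together with Proposition \ref{prop:cover}, this settles the existence question for all higraphs.

\begin{corollary}
A higraph admits a normalized solution for some vertex assignment if and only if it does not contain the empty edge.
\end{corollary}

\begin{remark}
Formula \eqref{eq:error} holds for every $\psi$. It shows that each path in $\delta D_h-D_h\circ D_h$ has a boundary node over an edge with $n(\ve)=0$. So $D_h$ remains usable for an arbitrary assignment in any application where the boundary moduli spaces over those edges are empty.
\end{remark}

\subsection{A solution without heights}

Over $\Z$, a solution must in general break the symmetry between outputs (see part B of the Appendix). Over $\Q$ this can be avoided. Let $g_e=1$ for a good break and $g_e=0$ for a bad one. For a pinned path, put $t_v=1$ at the interior nodes and define
\[
\bar P(\rho)=\int_{[0,1]^{B(\rho)}}\ \prod_e\Bigl(\ind{t_{e^-}<t_{e^+}}-g_e\,(1-t_{e^-})\Bigr)\prod_{v\in B(\rho)}dt_v\ \in\ \Q .
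\]

\begin{proposition}
If $\psi$ covers $\ch$, then $\bar D=\sum_{\rho\text{ pinned}}\bar P(\rho)\,\omega_\rho$ is a normalized solution in $\tca\otimes\Q$.
\end{proposition}

\begin{proof}
We follow the proof of Theorem \ref{thm:main}. Case 1 and all signs are unchanged. In Case 2, fix distinct values in $(0,1)$ for the variables of the boundary nodes other than $v$. Let $p_e(t)$ be the factors of the integrand as functions of $t=t_v$, and define $F$ and $Q_e$ as before. The factor $p_e$ jumps by $-\sigma_e$ at $t_{v_e}$ if $e\in E_b$. Away from this jump, its derivative is $1$ if $e\in E_g$ and $0$ otherwise. Hence
\[
F(1^-)-F(0^+)=\sum_{e\in E_g}\int_0^1Q_e(t)\,dt-\sum_{e\in E_b}\sigma_eQ_e(t_{v_e}).
\]
As before, $F(1^-)$ is the integrand of $\bar P(\rho/v)$ if $v$ is a marker and is zero otherwise. The factor belonging to a root port of $v$ vanishes at $0^+$, so $F(0^+)=0$. Now integrate over the remaining variables. The first sum gives the coefficient of $\Omega$ in $\bar D\circ\bar D$, and $F(1^-)+\sum\sigma_eQ_e(t_{v_e})$ gives its coefficient in $\delta\bar D$.
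\end{proof}

\section{Uniqueness}\label{sec:unique}

Throughout this section, $\psi$ covers $\ch$. Let $\cg_\ve$ be the span of the good paths with total edge $\ve$, and write $X_\ve$ for the component of $X$ in $\cg_\ve$.

\subsection{Gauge moves}

For a solution $X$ of weight 1, set $d_X=\delta-[X,\cdot\,]$. By Theorem \ref{thm:dga},
\[
d_X^2Y=-[\delta X,Y]+[X\circ X,Y]=0 .
\]

\begin{definition}
Let $\ve$ be a non-loop edge and let $G\in\cg_\ve$ have weight $0$. The \emph{gauge move} by $G$ replaces a normalized solution $X$ with $X+d_XG$.
\end{definition}

In applications, this changes the operation over $\ve$ by a chain homotopy and corrects the operations of higher rank accordingly.

\begin{lemma}
A gauge move produces a normalized solution, and it is undone by the gauge move by $-G$.
\end{lemma}

\begin{proof}
Let $Z=d_XG$. Every path in $G$ or $Z$ contains a subpath with total edge $\ve$. By Lemma \ref{lem:twice}, $Z\circ Z=0$ and $[Z,G]=0$. Hence
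\[
\delta(X+Z)-(X+Z)\circ(X+Z)=d_XZ-Z\circ Z=0,
\]
and $d_{X+Z}G=Z$. A path of weight $0$ has a negative end by \eqref{eq:weight}, so it has a boundary node. The same is then true of every path in $Z$, so $X+Z$ is normalized.
\end{proof}

Until Corollary \ref{cor:heights}, we assume that every vertex carries a loop. Let $D_0$ be the sum of the components of $D_h$ over the loops. It is a solution by \eqref{eq:rank}, and it does not depend on $h$ by Lemma \ref{lem:balanced}.

\begin{lemma}\label{lem:loops}
Every normalized solution $X$ agrees with $D_0$ over the loops.
\end{lemma}

\begin{proof}
Let $\rho$ be a good path of weight 1 whose total edge is a loop, and suppose that it is not an interior edge. By Lemma \ref{lem:balanced}, it is pinned, with one boundary node $v$ and no good break. Let $\xi\,\omega_\rho$ be the component of $X$ on $\rho$. Attach $\lambda^+$ to the negative end of $\rho$. The only marker on the new path is $v$, and gluing there gives a good interior edge. The only good break is the new one. So the structure equation on this path reads $x_v=\xi x_v$, and $\xi=1=P(\rho)$.
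\end{proof}

Write $d_0=d_{D_0}$. This differential preserves each $\cg_\ve$. For a normalized solution $X$, the difference $d_X-d_0$ strictly raises the rank of the total edge, by \eqref{eq:rank}. Let $\ck_\ve\subset\cg_\ve$ be the subcomplex spanned by the paths that have a flag of sign $+$ or $-$. We postpone the proof of the next lemma to Section \ref{sec:acyclic}.

\begin{lemma}\label{lem:acyclic}
If $\ve$ is not a loop, then $(\ck_\ve,d_0)$ is acyclic.
\end{lemma}

\begin{theorem}\label{thm:unique}
Suppose that $\psi$ covers $\ch$ and that every vertex carries a loop. Then any two normalized solutions are related by a finite sequence of gauge moves. If $\psi$ balances $\ch$, then there is exactly one normalized solution.
\end{theorem}

\begin{proof}
Let $X\neq X'$ be normalized solutions, and let $\ve$ have least rank among the edges with $Y=X'_\ve-X_\ve\neq0$. By Lemma \ref{lem:loops}, $\ve$ is not a loop. The component of the structure equation over $\ve$ expresses $d_0X_\ve$ as a sum of products of components over non-loop edges. These edges have smaller rank by \eqref{eq:rank}, so $d_0Y=0$.

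A path of weight 1 whose signs are all $o$ is a single interior edge, so $Y\in\ck_\ve$ by normalization. By Lemma \ref{lem:acyclic}, $Y=d_0G$ for some $G\in\ck_\ve$ of weight $0$. The gauge move by $G$ changes $X_\ve$ to $X'_\ve$, and otherwise changes only components of larger rank. Treating the finitely many edges in order of rank, we reach $X'$.

If $\psi$ is balanced, then a good path has $|N|\leq1$, and hence $|N|\leq|B|$. By \eqref{eq:weight} there are no good paths of weight $0$, so every gauge move is trivial.
\end{proof}

The paths whose signs are all $o$ are just the paths of $\ch$. Thus $\cg_\ve/\ck_\ve$ is the part over $\ve$ of the path DGA of the higraph itself, which governs Morse theory without boundary.

\begin{corollary}\label{cor:quasi}
Under the hypotheses of Theorem \ref{thm:unique}, let $X$ be a normalized solution. Then the projection $\bigoplus\cg_\ve\to\bigoplus\cg_\ve/\ck_\ve$, with sums over the non-loop edges, is a quasi-isomorphism for $d_X$.
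\end{corollary}

\begin{proof}
The kernel has a finite filtration by rank. Its associated graded complex is $\bigoplus(\ck_\ve,d_0)$.
\end{proof}

\begin{corollary}\label{cor:heights}
On any higraph covered by $\psi$, with or without loops, the solutions $D_h$ and $D_{h'}$ for two height functions are related by gauge moves.
\end{corollary}

\begin{proof}
Adding the missing loops preserves (H1), (H2) and the covering property. The paths that have a node over an added loop span an ideal. This ideal is closed under $\delta$, because a path whose total edge is a loop consists of nodes over that loop. The quotient is the original path DGA, and the quotient map preserves \eqref{eq:D} and gauge moves. Now apply Theorem \ref{thm:unique} to the larger higraph.
\end{proof}

\subsection{Acyclicity}\label{sec:acyclic}

The contraction below inserts an interior loop at a canonical place. It is an adaptation of the extra degeneracy of the bar complex.

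\begin{proof}[Proof of Lemma \ref{lem:acyclic}]
\emph{Step 1: a filtration.} Let $\phi(\rho)$ be $2|B(\rho)|$ plus the number of positive ends. We examine the terms of $d_0=\delta-[D_0,\cdot\,]$. Undoing Move Ia preserves $\phi$, and undoing Move Ib or II raises it by 2. Attaching a path of $D_0$ that has a boundary node raises $\phi$, since at most one positive end is lost. The loops $\lambda^o$ and $\lambda^+$ can be attached only at ends of sign $o$ or $-$. Doing so preserves $\phi$ if the free flag of the loop has sign $o$, and raises it otherwise.

So $\phi$ defines a filtration, which is finite in each weight. It suffices to prove that the associated graded differential $d'$ is acyclic. By \eqref{eq:bracket}, the terms of $d'$ are these:
\begin{itemize}
\item undo Move Ia, creating a break $e$, and apply $x_e\wedge{}$;
\item attach $\lambda^o$ at an end of sign $o$, or $\lambda^+$ at a negative end, creating a break $e$, and apply $-c_e$.
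\end{itemize}

\smallskip
\emph{Step 2: a cap.} Choose a root port $a\in\ve$. The end of a path $\rho$ at $a$ has sign $o$ or $-$. Form $\hat\rho$ by attaching to this end an auxiliary interior node, the \emph{cap}, with a single flag, of port $\bar a$ and sign $o$ or $+$ respectively. Call the new break $e_*$. Define $\det\hat\rho$ as for a path, and identify it with $\det\rho$ by $c_{e_*}$.

The operator $c_{e_*}$ anticommutes with the operators in all terms of $d'$ other than attachment at $a$. So those terms change sign under the identification. Attachment at $a$ becomes $c_e\omega\mapsto-x_{e_*}\wedge c_e\omega$, where $c_e\omega$ is the capped form of $\omega$. In other words, it undoes the contraction of an interior break between the cap and a loop, with the same sign as every other term that undoes Move Ia.

Each weight has finite rank and each determinant line is canonically self-dual, so we may pass to the transpose $\partial$ of $-d'$. On $\det\hat\rho$, it is the sum of the following terms.
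\begin{itemize}
\item[(A)] For each interior break $e$ of $\hat\rho$, other than a break joining the cap to a non-loop node: contract $e$ and apply $\iota_{x_e}$.
\item[(B)] For each node of the form $\lambda^o$ or $\lambda^+$ that carries an end of $\hat\rho$ of sign $o$: delete the node. For $\lambda^o$ apply $-\iota_{x_e}$, where $e$ is its break. For $\lambda^+$ apply $-\theta_\nu\wedge{}$, where $\nu$ is the negative end that is exposed.
\end{itemize}
Since $\ve$ is not a loop, a non-loop node always remains.

\smallskip
\emph{Step 3: a contraction.} The \emph{crown} of $\hat\rho$ is the set of nodes that can be reached from the cap through interior breaks. All of these nodes are interior. The crown has a positive flag, since otherwise it would be all of $\hat\rho$ and every sign would be $o$. Its positive flags have distinct ports. Indeed, either the crown is the cap alone, or these flags are ends of the subpath obtained by removing the cap from the crown.

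Fix an ordering of all ports. The \emph{site} of $\hat\rho$ is the positive flag $(v,b)$ of the crown whose port comes first. Define $S\hat\rho$ as follows. Change the sign of the site to $o$, and join it by a new break $f$ to a new interior loop. This loop has sign $o$ at $\bar b$ and sign $+$ at $b$, and its positive flag takes over the former role of the site, as an end or as half of a break. The result is again the capped form of a path in $\ck_\ve$. On determinant lines, let $S=x_f\wedge{}$.

The break $f$ gives a term of type (A) on $S\hat\rho$. This term returns $\hat\rho$, and $\iota_{x_f}(x_f\wedge\omega)=\omega$.

The remaining terms of $\partial$ on $S\hat\rho$ correspond bijectively to the terms of $\partial$ on $\hat\rho$. This is clear for type (A). For type (B), only $v$ and the new loop need checking. The new loop has no end of sign $o$. If $v$ lies over a loop, then its two flags are the site and the flag leading toward the cap. So it has no end of sign $o$, either before or after the insertion.

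No term of $\partial$ changes the set of positive flags of the crown. Again this is clear for type (A). In type (B), the deleted node is a leaf. Either it is $\lambda^o$ and has no positive flag, or it is $\lambda^+$ and lies outside the crown, because its only break is a boundary break. So the site is preserved, and corresponding terms of $\partial S$ and $S\partial$ land on the same path. They have opposite signs, since $x_f\wedge{}$ anticommutes with $\theta_\nu\wedge{}$ and with $\iota_{x_e}$ for $e\neq f$. Therefore $\partial S+S\partial$ is the identity. Transposing back, $d'$ is contractible.
\end{proof}

\section*{Appendix: Three examples}

\subsection*{A. One loop}

Let $\ch$ consist of a single loop. Denote the interior edges of $\tch$ by $\partial^o_o,\partial^o_s,\partial^u_o,\partial^u_s$, each with the generator $1$ of its determinant line. Orient the boundary edges by
\[
\bar\partial^u_s=x,\qquad
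\bar\partial^s_s=\theta_{\mathrm{in}}\wedge x,\qquad
\bar\partial^u_u=-\theta_{\mathrm{out}}\wedge x,\qquad
\bar\partial^s_u=\theta_{\mathrm{out}}\wedge\theta_{\mathrm{in}}\wedge x .
\]
Then $\bar\partial^s_u\circ\partial^u_*=-\theta_{\mathrm{in}}\wedge x$ and $\partial^*_s\circ\bar\partial^s_u=-\theta_{\mathrm{out}}\wedge x$. Taking the in-port or the out-port as root, formula \eqref{eq:D} gives respectively
\begin{align*}
D&=\partial^o_o+\partial^o_s+\bar\partial^s_s-\bar\partial^s_u\circ\partial^u_o-\bar\partial^s_u\circ\partial^u_s,\\
D&=\partial^o_o+\partial^u_o-\bar\partial^u_u-\partial^o_s\circ\bar\partial^s_u-\partial^u_s\circ\bar\partial^s_u .
\end{align*}
Our products are read from left to right. With that understood, these are the differentials $\check\partial$ and $\hat\partial$ of \cite[Section 22]{km}, including their signs.

\subsection*{B. Two outputs}

Take two vertices $1$ and $2$, their loops, and an edge $\ve$ with empty source and target $\{1,2\}$. Let both out-ports be roots. Let $\beta$ be the boundary edge over $\ve$ with two negative flags, and let $\rho_i$ be $\beta$ with $\lambda^+$ attached at vertex $i$. Suppose that $\omega_{\rho_i}$ has coefficient $\xi_i$ in a normalized solution.

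The path with $\lambda^+$ attached at both outputs of $\beta$ has one marker and two good breaks. On it, the structure equation reads
\[
1=\xi_1+\xi_2 .
\]
This excludes the sum of all good paths of weight 1, for which $\xi_1=\xi_2=1$. It also excludes every integral solution that is symmetric in the two outputs. For $h(1)<h(2)$, the solution $D_h$ has $(\xi_1,\xi_2)=(1,0)$. The solution $\bar D$ has $(\frac12,\frac12)$.

\subsection*{C. Two adjacent boundary nodes}

Take the edges $\{0\}\to\{1,3\}$ and $\{3\}\to\{2\}$, together with the glued edge $\{0\}\to\{1,2\}$. Let all out-ports be roots. Join boundary nodes over the first two edges at the vertex $3$, with all inputs positive and all outputs negative. This path is pinned, and its multiplicity is
\[
\ind{h(1)<h(2)}-\ind{h(1)<h(3)},
\]
which takes each of the values $1$, $0$ and $-1$ as $h$ varies. The path has weight 1, two boundary nodes and a good break. By Lemma \ref{lem:balanced}, no term of this kind occurs in the balanced case.

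\begin{thebibliography}{99}

\bibitem{bloom} J.~M.~Bloom, \emph{The combinatorics of Morse theory with boundary}, arXiv:1212.6467.

\bibitem{cmw} A.~S.~Cattaneo, P.~Mnev and K.~Wernli, \emph{Quantum Chern--Simons theories on cylinders: BV-BFV partition functions}, arXiv:2012.13983.

\bibitem{dp} M.~Davis and H.~Putnam, \emph{A computing procedure for quantification theory}, J. ACM \textbf{7} (1960), 201--215.

\bibitem{gs} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{26} (2013), 451--510.

\bibitem{ktv} M.~Kontsevich, A.~Takeda and Y.~Vlassopoulos, \emph{Pre-Calabi--Yau algebras and topological quantum field theories}, arXiv:2112.14667.

\bibitem{km} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and three-manifolds}, New Mathematical Monographs 10, Cambridge University Press, 2007.

\bibitem{lin} F.~Lin, \emph{$\mathrm{Pin}(2)$-monopole Floer homology, higher compositions and connected sums}, arXiv:1605.03137.

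\bibitem{qy} H.~Qiu and F.~Ye, \emph{Monopole triangle over integers}, arXiv:2606.29882.

\bibitem{stanley} R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem{zemke} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, Geom. Topol. \textbf{30} (2026), 389--528.

\end{thebibliography}

\end{document}
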